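\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem*{ack}{Acknowledgements}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dbcat}[1]{\mathrm{D}^b(\mathrm{mod}\,{#1})}
\newcommand{\dcat}{\mathrm{D}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\eee}{\operatorname{E}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
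\newcommand{\projdim}{\operatorname{proj\,dim}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\tee}{\operatorname{T}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\fm}{\mathfrak{m}}

\title[Tensor products and Lescot's invariant]{Tensor products of morphisms and \\ an invariant of Lescot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 13D07, 13D09}
\keywords{Bass numbers, Ext-algebra, stable cohomology, syzygies}

\begin{document}

\begin{abstract}
Iyengar, Maitra, and Tribone prove that Lescot's invariant $\sigma(R)$ of a commutative noetherian local ring $R$ is at most $s+1$ when $\ext_R(k,R)$ is generated over $\ext_R(k,k)$ in degrees at most $s$, and deduce that $\sigma(R)$ is finite for several families of rings. Their proof uses the Hopf algebra structure of $\ext_R(k,k)$. Here the bound is derived in a few lines from the fact that the tensor product is a functor. The same observation gives descent along Gorenstein maps, and finite generation for the families in question is established by short direct arguments.
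\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this note is a finiteness theorem that arises in computing Bass numbers of syzygies. Let $(R,\fm,k)$ be a commutative noetherian local ring and $M$ a finitely generated $R$-module. The passage from the Bass numbers of $M$ to those of its syzygies $\Omega^nM$ is controlled by a natural map
\[
\eta(M)\colon \ext_R(k,R)\otimes_k\tor^R(k,M)\longrightarrow \ext_R(k,M)\,.
\]
Its image is denoted $U(M)$. The classes in $U(M)$ are called \emph{unstable}, since they are the ones that vanish in stable cohomology; see \cite{AV, IMT}. When there are none but zero, a formula of Lescot~\cite{Le} computes the Bass numbers of each $\Omega^nM$ from the Bass and Betti numbers of $M$ and the Bass numbers of $R$. This accounts for the interest in the number
\[
\sigma(R)\coloneqq\inf\{n\ge 0\mid U(\Omega^nM)=0\text{ for every finitely generated module $M$}\}\,.
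\]
Lescot defines it by means of a map adjoint to $\eta(M)$; the description above is due to Iyengar, Maitra, and Tribone~\cite{IMT}. Having treated Gorenstein rings and Golod rings, Lescot raises:

\begin{question}
Does every local ring $R$ satisfy $\sigma(R)<\infty$?
\end{question}

The main result of \cite{IMT} is a criterion for a positive answer, together with a list of rings that meet it.

\begin{theorem}[Iyengar, Maitra, and Tribone]
\label{th:main}
If the right $\ext_R(k,k)$-module $\ext_R(k,R)$ has generators of degree at most $s$, then $\sigma(R)\le s+1$. This module is finitely generated, so that $\sigma(R)<\infty$, in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $R$ is Gorenstein;
\item $R$ is Golod, or generalized Golod;
\item $R$ is absolutely Koszul;
\item $\edim R-\depth R\le 3$;
\item $R$ is a Veronese subring of a polynomial ring over a field.
\end{enumerate}
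\end{theorem}

In \cite{IMT} the criterion is proved as follows. The algebra $\ext_R(k,k)$ is the enveloping algebra of a graded Lie algebra, so it has a coproduct, through which it acts on the source of $\eta(M)$. A result of Ferraro~\cite[Corollary~3.5]{Fe} shows that $\eta(M)$ is equivariant. An induction then moves primitive elements, one at a time, from one tensor factor to the other.

None of these steps is needed. A class $\alpha$ in $\ext^i_R(k,R)$ is a morphism $k\to\Sigma^iR$ in the derived category, and the condition $U(N)=0$ says that $\alpha\lotimes_RN=0$ for every $\alpha$. When $N=\Omega^nM$ this holds for $i<n$, by a count of degrees. It then holds for all $i$ as soon as $n>s$, for the following reason:

\medskip

\emph{If the functor $-\lotimes_RN$ annihilates $\alpha$, it annihilates every composite $\alpha\zeta$.}

\medskip

That is the entire argument; see Theorem~\ref{th:bound}. It also yields the generators of $U(M)$ described in \cite{IMT}; see Proposition~\ref{pr:generators}. And it proves the theorem in \emph{op.~cit.} on descent along finite Gorenstein maps, with no use of dualizing complexes; see Theorem~\ref{th:descent}.

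Case (1) of Theorem~\ref{th:main} is immediate, and the others are settled in Section~\ref{se:generation}. For these \cite{IMT} invokes a theorem of Roos on coherence of extensions of Hopf algebras~\cite{Ro82}, one of Herzog and Iyengar on linearity defect~\cite{HI}, and one on Veronese modules from \cite{PP}. We use none of the three, for what is required of each can be proved in a paragraph or two. Apart from standard material, including the homotopy Lie algebra that appears in the definition of generalized Golod rings, we rely on one structure theorem. It is due to Avramov, Kustin, and Miller~\cite{AKM} and serves, as in \cite{IMT}, to recognize (4) as a special case of (2).

\begin{ack}
The results reproved here belong to \cite{IMT}, and to \cite{Le} for Gorenstein and Golod rings. The count of degrees is the one in \cite[Proposition~4.6]{IMT}. Lemma~\ref{le:composition} is an adjoint form of an observation made, for another purpose, in the proof of \cite[Lemma~3.8]{IMT}. The contribution of this note is to use it in place of the Hopf algebra structure. The arguments in Section~\ref{se:generation} are pared-down versions of known ones, whose sources are named as they occur.
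\end{ack}

\section{Preliminaries}
We work in the derived category $\dcat(R)$ of the local ring $(R,\fm,k)$. Its subcategory of complexes with finitely generated total homology is $\dbcat R$. Elements of $\ext^i_R(X,Y)$ are morphisms $X\to\Sigma^iY$; their product is composition, and suspensions are omitted when writing composites. As in \cite{IMT}, set
\[
\eee(M)\coloneqq\ext_R(k,M)\quad\text{and}\quad \tee(M)\coloneqq\tor^R(k,M)\,.
\]
Thus $\eee(-)$ takes values in graded right $\eee(k)$-modules. For $M$ in $\dbcat R$ each $\eee^i(M)$ has finite rank over $k$, and is zero for $i<\depth M$. The depth of a module is nonnegative.

A standard graded algebra over a field is regarded as a local ring by localizing at its irrelevant ideal; this changes neither $\eee(k)$ nor $\eee(R)$.

\subsection*{Syzygies}
Let $F$ be the minimal free resolution of a complex $M$ in $\dbcat R$. It has subcomplexes $F_{<n}$ with quotients $F_{\geqslant n}$, and one sets
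\[
\Omega^nM\coloneqq\Sigma^{-n}F_{\geqslant n}\quad\text{and}\quad
U_n(M)\coloneqq\ker\big(\eee(F)\to\eee(F_{\geqslant n})\big)\,.
\]
For a module $M$ and $n\ge0$ this gives the usual syzygies.

\subsection*{Tensor products}
Since $-\otimes_RF$ preserves quasi-isomorphisms, it is an additive functor on $\dcat(R)$. We write $f_F$ for its value on a morphism $f$. A chain map $p\colon F\to G$ of bounded below free complexes induces a natural transformation of these functors. Hence for $\alpha\in\eee(R)$ and $\zeta\in\eee(k)$ there are equalities
\begin{equation}
\label{eq:functor}
(\alpha\zeta)_F=\alpha_F\,\zeta_F\quad\text{and}\quad \alpha_G\,(k\otimes p)=p\,\alpha_F\,.
\end{equation}

The map $\eta(M)\colon\eee(R)\otimes_k\tee(M)\to\eee(M)$ is the one induced in homology by
\[
\rhom_R(k,R)\otimes_k(k\otimes_RF)\cong\rhom_R(k,R)\otimes_RF\longrightarrow\rhom_R(k,F)\,,
\]
and $U(M)$ is its image. It is natural in $M$, and bijective when $F$ is bounded.

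By minimality $k\otimes_RF$ has zero differential, so it equals $\tee(M)$. We identify $x\in\tee_j(M)$ with the chain map $\Sigma^jk\to k\otimes_RF$ sending $1$ to $x$. A homogeneous basis of $\tee(M)$ then exhibits $k\otimes_RF$ as a coproduct, in $\dcat(R)$, of shifts of $k$.

\begin{lemma}
\label{le:composition}
For homogeneous $\alpha\in\eee(R)$ and $x\in\tee(M)$ one has
\[
\eta(M)(\alpha\otimes x)=\alpha_F\,x\,.
\]
Consequently $U(M)=0$ if and only if $\alpha_F=0$ for every such $\alpha$.
\end{lemma}

\begin{proof}
Represent $\alpha$ by a chain map $a\colon k\to\Sigma^iI$, where $I$ is an injective resolution of $R$, and write $x=1\otimes f$. Both sides are represented by the map from $k$ to $I\otimes_RF\simeq F$ that sends $1$ to $a(1)\otimes f$. The last assertion follows because a morphism out of a coproduct is zero exactly when it is zero on each summand.
\end{proof}

\section{Bounds on the Lescot invariant}
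Here is the first assertion of Theorem~\ref{th:main}, in a form that covers complexes.

\begin{theorem}
\label{th:bound}
Assume $\eee^{\leqslant s}(R)$ generates the $\eee(k)$-module $\eee(R)$. For each nonzero $M$ in $\dbcat R$ one has
\[
U(\Omega^nM)=0\quad\text{for all } n>s-\depth M\,.
\]
In particular, $\sigma(R)\le s+1$.
\end{theorem}

\begin{proof}
Let $F$ be the minimal free resolution of $M$ and $p\colon F\to G\coloneqq F_{\geqslant n}$ the projection. Fix $\alpha\in\eee^i(R)$ with $i\le s$. Then
\begin{equation}
\label{eq:degree}
\alpha_F\,x\in\eee^{i-j}(M)=0\quad\text{for $x\in\tee_j(M)$ with $j>s-\depth M$.}
\end{equation}
For such $x$ one gets $\alpha_G(k\otimes p)x=p\,\alpha_F\,x=0$ from \eqref{eq:functor}. The elements $(k\otimes p)x$ include a basis of $k\otimes_RG$, so $\alpha_G=0$. Therefore
\[
(\alpha\zeta)_G=\alpha_G\,\zeta_G=0\quad\text{for all }\zeta\in\eee(k)\,.
\]
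The products $\alpha\zeta$ span $\eee(R)$, so $U(G)=0$ by Lemma~\ref{le:composition}.
\end{proof}

The next result contains case (1) of Theorem~\ref{th:main}. The lower bound in it is obtained as in \cite[Lemma~4.5]{IMT}.

\begin{corollary}
\label{co:gorenstein}
If $\eee(R)$ is generated in degree $d\coloneqq\depth R$, then $\sigma(R)=d+1$. This applies to every Gorenstein ring.
\end{corollary}

\begin{proof}
The theorem gives $\sigma(R)\le d+1$. For $0\le n\le d$, the quotient of $R$ by a regular sequence of length $n$ has $n$th syzygy $R$, and $U(R)=\eee(R)\neq0$; thus $\sigma(R)>d$. When $R$ is Gorenstein, $\eee(R)=\eee^d(R)$.
\end{proof}

\subsection*{Generators for the unstable classes}
The vanishing in \eqref{eq:degree} also determines $U(M)$ itself.

\begin{proposition}
\label{pr:generators}
In the setting of Theorem~\ref{th:bound}, put $t=s-\depth M$. Then $U_n(M)=U(M)$ for all $n>t$, and this is the $\eee(k)$-submodule of $\eee(M)$ generated by the image of $\eee^{\leqslant s}(R)\otimes_k\tee_{\leqslant t}(M)$ under $\eta(M)$.
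\end{proposition}

\begin{proof}
The submodule $U_n(M)$ is the image of $\eee(F_{<n})=U(F_{<n})$ in $\eee(F)$, so it lies in $U(M)$. For $n>t$ the reverse inclusion holds, as $U(M)$ maps into $U(F_{\geqslant n})=0$.

Let $x_1,\dots,x_b$ be a homogeneous basis of $\tee_{\leqslant t}(M)$, and $x_l^*\colon k\otimes_RF\to\Sigma^{|x_l|}k$ the coordinate maps. For $\alpha$ of degree at most $s$, \eqref{eq:degree} gives $\alpha_F=\sum_l\alpha_F\,x_l\,x_l^*$. Hence for homogeneous $\zeta\in\eee(k)$ and $y\in\tee(M)$ one has
\[
\eta(M)(\alpha\zeta\otimes y)=\alpha_F\,\zeta_F\,y=\sum_{l=1}^b\eta(M)(\alpha\otimes x_l)\cdot(x_l^*\,\zeta_F\,y)\,.
\]
Each $x_l^*\zeta_Fy$ is a morphism between shifts of $k$, that is, an element of $\eee(k)$.
\end{proof}

\begin{remark}
When $M$ is a module, or more generally a complex with $\depth M\ge0$ and $\hh_{<0}(M)=0$, it follows that $U_n(M)=U(M)$ for $n\ge s+1$, and that $U(M)$ is generated by $U_{s+1}^{\leqslant s}(M)$. This is \cite[Proposition~5.3]{IMT}, with two small corrections: the statement there has $U_s^{\leqslant s}(M)$ and no condition on depth. Both are necessary. Indeed, for $R=k$ one can take $s=0$, and $M=\Sigma^jk$ satisfies $U_j(M)=0\ne U(M)$; consider $j=0$ and $j=1$.
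\end{remark}

\subsection*{Descent}
Let $R\to S$ be a finite local homomorphism. It is called \emph{Gorenstein} when $g\coloneqq\projdim_RS$ is finite and $\rhom_R(S,R)\cong\Sigma^{-g}S$ in $\dcat(S)$. The inequality below is \cite[Theorem~4.8]{IMT}.

\begin{theorem}
\label{th:descent}
For a finite Gorenstein map $R\to S$ one has $\sigma(R)\le\sigma(S)+g$. Moreover, with $\ell$ the residue field of $S$, if $\ext_S(\ell,S)$ is finitely generated over $\ext_S(\ell,\ell)$, then $\eee(R)$ is finitely generated over $\eee(k)$.
\end{theorem}

\begin{proof}
Write $\ell$ as a finite direct sum of copies of $k$, with inclusions $u_a$ and projections $v_a$. Let $\tau\colon\Sigma^{-g}S\cong\rhom_R(S,R)\to R$ be the counit of adjunction. Given $\alpha\in\eee^i(R)$, adjunction yields $\beta\in\ext_S^{i-g}(\ell,S)$ with $\alpha v_1=\tau\beta$. Thus
\[
\alpha=\tau\beta u_1\,.
\]

Suppose $n\coloneqq\sigma(S)+g$ is finite. Let $F$ be the minimal free resolution of a finitely generated $R$-module and set $G=F_{\geqslant n}$. Since $S\otimes_RF$ is minimal and has no homology above degree $g$, the complex $S\otimes_RF_{\geqslant g}$ is a shift of the minimal free resolution of an $S$-module $N$. Then $S\otimes_RG$ is a shift of $\Omega_S^{\sigma(S)}N$, so Lemma~\ref{le:composition}, applied over $S$, gives
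\[
\beta_G=\beta\otimes_S(S\otimes_RG)=0\,.
\]
As $\alpha$ factors through $\beta$, one gets $\alpha_G=0$. Hence $U(G)=0$, and $\sigma(R)\le n$.

Finally, let $\beta_1,\dots,\beta_m$ generate $\ext_S(\ell,S)$ and write $\beta=\sum_j\beta_j\zeta_j$. Then $\alpha=\sum_{j,a}(\tau\beta_ju_a)(v_a\zeta_ju_1)$, so the classes $\tau\beta_ju_a$ generate $\eee(R)$.
\end{proof}

\begin{remark}
The other closure property noted in \cite{IMT} concerns supplemented $k$-algebras $R$ and $S$, and the argument given there needs no change. The K\"unneth isomorphism
\[
\ext_R(k,R)\otimes_k\ext_S(k,S)\cong\ext_{R\otimes_kS}(k,R\otimes_kS)
\]
respects products \cite[Chapter~XI]{CE}, so finite generation passes from $R$ and $S$ to $R\otimes_kS$.
\end{remark}

\section{Finite generation}
\label{se:generation}
In this section we verify cases (2)--(5) of Theorem~\ref{th:main}. Let $x_1,\dots,x_e$ be a minimal generating set for $\fm$, and $K$ the Koszul complex on it. The homology of $K$ has finite length, which makes the following reduction useful. It is a variant of the one in \cite[Proposition~5.13]{IMT}.

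\begin{lemma}
\label{le:koszul}
If the $\eee(k)$-module $\eee(K)$ is finitely generated, then so is $\eee(R)$.
\end{lemma}

\begin{proof}
For any complex $N$, an element $x\in\fm$ acts as zero on $\eee(N)$. So if $C$ is the cone of $x\colon N\to N$, the $\eee(k)$-linear map $\eee(C)\to\eee(\Sigma N)$ is onto. Using this $e$ times gives a surjection $\eee(K)\to\eee(\Sigma^eR)$.
\end{proof}

\subsection*{Generalized Golod rings}
The algebra $\eee(k)$ is the enveloping algebra of the homotopy Lie algebra $\pi$ of $R$, which is positively graded and of finite rank in each degree; see \cite[Section~10]{Av98}. The ring $R$ is \emph{generalized Golod} if, for some $r\ge1$, the enveloping algebra of $\pi^{\geqslant r}$ is a tensor algebra; see \cite{Av94}.

The proof below exploits an ideal that is free as a module and has noetherian quotient. This idea comes from the coherence criteria of Roos~\cite{Ro82}, Polishchuk~\cite{Po}, and Piontkovski~\cite[Proposition~3.2]{Pi}, and the induction on triangles is from \cite[Proposition~5.13]{IMT}. Combining them directly makes it unnecessary to discuss coherence.

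\begin{proposition}
\label{pr:ggolod}
When $R$ is generalized Golod, $\eee(R)$ is finitely generated.
\end{proposition}

\begin{proof}
Set $A=\eee(k)$ and let $C\subseteq A$ be the enveloping algebra of $\pi^{\geqslant r}$, a tensor algebra on a graded space $V$. By the Poincar\'e--Birkhoff--Witt theorem $A$ is free as a right $C$-module, so
\[
J\coloneqq AC^{\geqslant1}\cong A\otimes_CC^{\geqslant1}\cong A\otimes_kV
\]
is a free left $A$-module. As $\pi^{\geqslant r}$ is a Lie ideal, $J$ is a two-sided ideal and $B\coloneqq A/J$ is the enveloping algebra of $\pi/\pi^{\geqslant r}$. The ring $B$ is noetherian, for the graded ring associated to its filtration by word length is a finitely generated graded-commutative $k$-algebra.

For a graded right $A$-module $X$ consider the right $B$-modules $h_iX\coloneqq\tor^A_i(X,B)$. They vanish for $i\ge2$, since $J$ is free. An exact sequence $0\to X'\to X\to X''\to0$ thus induces an exact sequence
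\[
0\to h_1X'\to h_1X\to h_1X''\to h_0X'\to h_0X\to h_0X''\to0\,.
\]
Call $X$ \emph{small} if $h_0X$ and $h_1X$ are finitely generated over $B$. When two of $X',X,X''$ are small, so is the third. If $I$ is the image of a map $X\to Y$ of small modules, then $h_0I$ is a quotient of $h_0X$ and $h_1I$ is a submodule of $h_1Y$. Hence $I$ is small, and therefore so are the kernel and the cokernel of the map.

The long exact sequence in cohomology now shows that if $\eee(-)$ is small on two vertices of an exact triangle, it is small on the third. The module $\eee(k)=A$ is small, and $K$ is built from shifts of $k$ by finitely many triangles, so $\eee(K)$ is small. In particular $\eee(K)/\eee(K)J$ is finitely generated. Since $J\subseteq A^{\geqslant1}$ and $\eee^i(K)=0$ for $i\ll0$, the graded Nakayama lemma implies that $\eee(K)$ is finitely generated. Now apply Lemma~\ref{le:koszul}.
\end{proof}

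\begin{corollary}
When $\edim R-\depth R\le3$, the module $\eee(R)$ is finitely generated.
\end{corollary}

\begin{proof}
By \cite{AKM} the completion of $R$ is the image of a complete intersection under a Golod homomorphism, and rings with that property are generalized Golod; see \cite{Av94}.
\end{proof}

\subsection*{Golod rings}
These rings are generalized Golod \cite{Av94}, so the next result is not needed for Theorem~\ref{th:main}. It is included to recover the explicit bound of \cite[Proposition~3.4]{Le} and \cite[Corollary~5.6]{IMT}. For a related use of Golod's resolution see \cite{CDEKPU}.

\begin{proposition}
When $R$ is Golod and not regular, $\eee(R)$ is generated in degrees less than $e=\edim R$, and so $\sigma(R)\le e$.
\end{proposition}

\begin{proof}
Golod's resolution of $k$ is $P=\bigoplus_{p\geqslant0}K\otimes_RV^{\otimes p}$, where $V$ is a finite free graded $R$-module in positive degrees. Its differential has the form
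\[
\partial(a\otimes v_1\cdots v_p)=\partial a\otimes v_1\cdots v_p+(-1)^{|a|}\sum_{j=1}^pa\,\mu(v_1,\dots,v_j)\otimes v_{j+1}\cdots v_p
\]
with $\mu(v_1,\dots,v_j)\in K$; see \cite[Section~5.2]{Av98}. Thus $P/K\cong P\otimes_RV\simeq k\otimes_RV$. A class in the kernel of the restriction map
\[
\rho^i\colon\eee^i(R)\longrightarrow\ext^i_R(K,R)\cong\hh_{e-i}(K)
\]
factors through $k\otimes_RV$, so it lies in $\eee(R)\cdot\eee^{\geqslant1}(k)$. It remains to see that $\rho^i=0$ for $i\ge e$, and only $i=e$ is at issue. The isomorphism above, which comes from the self-duality of $K$, is $\hh(K)$-linear. Multiplication by a cycle in $K_1$, followed by the augmentation $K\to k$, is zero; hence $\hh_1(K)$ annihilates the image of $\rho^e$ in $\hh_0(K)=k$. As $R$ is not regular, $\hh_1(K)\ne0$, so that image is zero.
\end{proof}

\subsection*{Linear parts}
Let $G$ be the minimal free resolution of a complex $L$ in $\dbcat R$. Its differential $\partial$ induces maps
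\[
\fm^jG_i/\fm^{j+1}G_i\longrightarrow\fm^{j+1}G_{i-1}/\fm^{j+2}G_{i-1}\,.
\]
Taken together they form a complex $\lin G$, the \emph{linear part} of $G$. Let $\delta_i$ denote the map above for $j=0$. Both remaining cases rest on the familiar fact that $\delta_i$ is dual to the action of $\eee^1(k)$; compare \cite{HI}.

\begin{lemma}
\label{le:linear}
If $\delta_i$ is injective, then $\ext^i_R(L,k)=\eee^1(k)\cdot\ext^{i-1}_R(L,k)$.
\end{lemma}

\begin{proof}
On $G_i$ write $\partial=\sum_ax_a\partial_a$, with $R$-linear maps $\partial_a\colon G_i\to G_{i-1}$. Modulo $\fm$ these are the components of $\delta_i$. So by hypothesis each element of $\ext^i_R(L,k)=\Hom_R(G_i,k)$ is a sum of maps $f\partial_a$ with $f\in\Hom_R(G_{i-1},k)$. Let $\xi_a\in\eee^1(k)$ be the class of the extension
\[
0\longrightarrow k\xrightarrow{\ x_a\ }R/\big(\fm^2+(x_b\mid b\ne a)\big)\longrightarrow k\longrightarrow0\,.
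\]
A lift $\tilde f$ of $f$ to the middle term satisfies $\tilde f\partial=x_a\tilde f\partial_a$. This computes the connecting homomorphism, and shows that $f\partial_a=\pm\,\xi_af$.
\end{proof}

The ring $R$ is \emph{absolutely Koszul} if the minimal free resolution $G$ of each finitely generated module satisfies $\hh_i(\lin G)=0$ for $i\gg0$. For a graded algebra it suffices to assume this of graded modules, since the complex $L$ used below is then graded.

\begin{proposition}
When $R$ is absolutely Koszul, $\eee(R)$ is finitely generated.
\end{proposition}

\begin{proof}
The Matlis dual $L$ of $K$ has homology of finite length. Let $G$ be its minimal free resolution. For large $n$ the complex $G_{\geqslant n}$ is a shift of the minimal resolution of a module, so $\hh_i(\lin G)=0$ for $i\gg0$. No nonzero boundary of $\lin G$ lies in $G_i/\fm G_i$, so $\delta_i$ is injective for these $i$, and Lemma~\ref{le:linear} applies.

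On complexes with homology of finite length, Matlis duality is a contravariant equivalence that fixes $k$. It turns the conclusion of that lemma into
\[
\eee^i(K)=\eee^{i-1}(K)\cdot\eee^1(k)\quad\text{for } i\gg0\,.
\]
Thus $\eee(K)$ is finitely generated, and Lemma~\ref{le:koszul} finishes the proof.
\end{proof}

\subsection*{Veronese subrings}
Let $S$ be a standard graded polynomial ring over $k$ in $d\ge1$ variables, and fix $c\ge1$. For each integer $r$ set
\[
N_r\coloneqq\bigoplus_{j\in\mathbb Z}S_{cj+r}\,,\quad\text{with $S_{cj+r}$ placed in degree $j$.}
\]
Then $R\coloneqq N_0$ is the $c$th Veronese subring of $S$, each $N_r$ is a finitely generated graded $R$-module, and $N_{r-c}=N_r(-1)$. The ring $R$ is Cohen--Macaulay of dimension $d$, with canonical module $\omega=N_{-d}$; see \cite[Chapter~3]{GW}. The modules $N_r$ have linear resolutions, by Aramova, B\u{a}rc\u{a}nescu, and Herzog~\cite{ABH}. We include a proof, by the usual method of taking strands of a resolution over $S$; compare \cite{BCR}.

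\begin{proposition}
For the Veronese subring $R$, the module $\eee(R)$ is generated in degree $d$, and so $\sigma(R)=d+1$.
\end{proposition}

\begin{proof}
Let $t_p(N)$ be the top internal degree of $\tor^R_p(N,k)$, or $-\infty$ if this is zero. We show that $t_p(N_r)\le p$ for $p\ge0$ and $0\le r<c$, by lexicographic induction on $(p,r)$. This is clear for $r=0$. For $0<r<c$, take the part of the Koszul resolution of $k$ over $S$ in degrees congruent to $r$ modulo $c$. It is an exact sequence
\[
0\longrightarrow N_{r-d}\longrightarrow\cdots\longrightarrow N_{r-2}^{\binom d2}\longrightarrow N_{r-1}^{d}\longrightarrow N_r\longrightarrow0\,.
\]
Breaking it into short exact sequences gives
\[
t_p(N_r)\le\max_{1\le i\le d}t_{p-i+1}(N_{r-i})\,.
\]
Here $N_{r-i}=N_{r'}(-q)$ with $0\le r'<c$ and $q\le i-1$, and $r'=r-1$ when $i=1$. By induction the $i$th term is at most $(p-i+1)+q\le p$, as claimed.

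Let $G$ be the minimal graded free resolution of $N_r$, where $0\le r<c$. By minimality $G_p$ is zero in degrees below $p$, so it is generated in degree $p$. Hence $\delta_p$ is the restriction of $\partial$ to the component of $G_p$ of degree $p$. It is injective for $p\ge1$, since the cycles in $G_p$ are then boundaries and lie in $\fm G_p$. As $\omega$ is a twist of one of these modules, Lemma~\ref{le:linear} shows that $\ext_R(\omega,k)$ is generated by $\ext^0_R(\omega,k)$.

The duality $\rhom_R(-,\omega)$ takes $R$ to $\omega$ and $k$ to $\Sigma^{-d}k$. It therefore identifies $\eee^{d+i}(R)$ with $\ext^i_R(\omega,k)$, reversing composition. So $\eee^d(R)$ generates $\eee(R)$, and Corollary~\ref{co:gorenstein} gives the value of $\sigma(R)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{thebibliography}{99}

\bibitem{ABH}
A.~Aramova, \c{S}.~B\u{a}rc\u{a}nescu, and J.~Herzog, \emph{On the rate of relative Veronese submodules}, Rev. Roumaine Math. Pures Appl. \textbf{40} (1995), 243--251.

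\bibitem{Av94}
L.~L. Avramov, \emph{Local rings over which all modules have rational Poincar\'e series}, J. Pure Appl. Algebra \textbf{91} (1994), 29--48.

\bibitem{Av98}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, pp.~1--118.

\bibitem{AKM}
L.~L. Avramov, A.~R. Kustin, and M.~Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra \textbf{118} (1988), 162--204.

\bibitem{AV}
L.~L. Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.

\bibitem{BCR}
W.~Bruns, A.~Conca, and T.~R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011), 761--779.

\bibitem{CE}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

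\bibitem{CDEKPU}
D.~T. Cuong, H.~Dao, D.~Eisenbud, T.~Kobayashi, C.~Polini, and B.~Ulrich, \emph{Syzygies of the residue field over Golod rings}, arXiv:2408.13425.

\bibitem{Fe}
L.~Ferraro, \emph{A bimodule structure for the bounded cohomology of commutative local rings}, J. Algebra \textbf{537} (2019), 297--315.

\bibitem{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{HI}
J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{IMT}
S.~B. Iyengar, S.~Maitra, and T.~Tribone, \emph{Unstable elements in cohomology and a question of Lescot}, arXiv:2507.23213.

\bibitem{Le}
J.~Lescot, \emph{S\'eries de Bass des modules de syzygie}, Algebra, algebraic topology and their interactions (Stockholm, 1983), Lecture Notes in Math., vol.~1183, Springer, Berlin, 1986, pp.~277--290.

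\bibitem{Pi}
D.~Piontkovski, \emph{Coherent algebras and noncommutative projective lines}, J. Algebra \textbf{319} (2008), 3280--3290.

\bibitem{Po}
A.~Polishchuk, \emph{Noncommutative proj and coherent algebras}, Math. Res. Lett. \textbf{12} (2005), 63--74.

\bibitem{PP}
A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series, vol.~37, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Ro82}
J.-E. Roos, \emph{On the use of graded Lie algebras in the theory of local rings}, Commutative algebra: Durham 1981, London Math. Soc. Lecture Note Ser., vol.~72, Cambridge Univ. Press, 1982, pp.~204--230.

\end{thebibliography}

\end{document}
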